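\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\OF}{\tilde{\Omega}^{Floer}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\J}{\mathbf{J}}

\begin{document}

\title{Simple Discs and Primitive Wall-Crossing on Elliptic K3 Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Since the work of Gromov \cite{G}, counts of pseudo-holomorphic curves have been a main source of symplectic invariants. Counts of discs can jump under deformation, because a disc can break in real codimension one. For the fibres of a special Lagrangian fibration \cite{SYZ}, the jumps are expected to obey the Kontsevich-Soibelman wall-crossing formula \cite{KS}, on which the Gaiotto-Moore-Neitzke description of hyperK\"ahler metrics rests \cite{GMN}.

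Let $L_u$ be a smooth fibre of an elliptic K3 surface $X$. HyperK\"ahler rotation gives a circle of complex structures for which $L_u$ is special Lagrangian. Lin \cite{L1} defined the open Gromov-Witten invariant $\OF(\gamma;u)$ as the virtual number of discs in the class $\gamma\in H_2(X,L_u)$ that are holomorphic for some member of this circle. In this paper we give a simpler proof of his primitive wall-crossing formula \cite[Theorems 1.1 and 4.26]{L1}.

\begin{thm}(=Theorem \ref{main})
Suppose that on a wall the class $\gamma$ splits only as $\gamma_1+\gamma_2$, and that $\gamma_1,\gamma_2$ split no further. Then the invariant of $\gamma$ jumps across the wall by
\begin{align*}
\Delta\OF(\gamma)=|\langle\partial\gamma_1,\partial\gamma_2\rangle|\,\OF(\gamma_1)\,\OF(\gamma_2).
\end{align*}
\end{thm}

The direction of crossing is specified in Theorem \ref{main}. We need no separate assumption that the $\gamma_i$ are primitive, and the proof shows that the invariants in the formula are integers.

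The proof in \cite{L1} follows Fukaya \cite{F1}\cite{F2}. It requires a system of Kuranishi structures and continuous families of multi-sections on the moduli spaces along a path. The system must make the evaluation maps submersive, and it must be compatible both with the forgetful maps and with the fibre products at the boundary. The jump is then computed by integration in Kuranishi charts. Lin \cite{L2} later treated general classes using pseudo-isotopies of $A_\infty$ algebras, and Iacovino \cite{I} treated them for his own rational invariants using multi-disk homology. These works go beyond the primitive case, and they too depend on compatible systems of virtual perturbations.

Our observation is that the hypothesis of the theorem makes such a system unnecessary. By a theorem of Lazzarini \cite{La}, a disc that is not simple can be cut into simple discs, and these can be reassembled into a nodal disc. Uniqueness of the splitting therefore forces all relevant discs to be somewhere injective, so it is enough to perturb the almost complex structures. We do this over a rectangle $Q$ whose coordinates are the position of the fibre and the angle of rotation. The boundaries of the discs of class $\gamma_i$ then sweep out a surface in the $4$-manifold $Q\times L_u$, in the homology class
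\begin{align*}
\OF(\gamma_i)\cdot[\mbox{graph of the phase of }\gamma_i]\times\partial\gamma_i .
\end{align*}
Up to sign, the jump is the intersection number of the two surfaces. The two graphs cross once, and the formula follows.

Besides Lazzarini's theorem, we use Gromov compactness, the Sard-Smale theorem and the oriented gluing of two regular discs. Since $\OF$ is by definition a virtual count, we also have to identify it with a signed count. This involves only one moduli space at a time, without boundary and without marked points.

Several of the ideas have earlier sources. The cobordism along a path, and the interpretation of $\langle\partial\gamma_1,\partial\gamma_2\rangle$ as a count of possible nodes, are from \cite{L1}. So is the device of absorbing the parameters into the target, which is used in \cite[Example 4.50]{L1} to glue two particular regular discs. The picture of boundary curves passing through each other as two phases are exchanged appears in \cite{I}. Biran-Cornea \cite{BC} and Welschinger \cite{W} used Lazzarini's theorem to obtain transversality for discs of positive Maslov index.

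\section*{Outline of the Paper}
Section \ref{review} recalls the invariants and states the general results that we quote. Section \ref{families} contains three lemmas on two-parameter families of almost complex structures. In Section \ref{wall} we prove the wall-crossing formula.

\section{Review of Holomorphic Discs in K3 Surfaces}\label{review}

\subsection{HyperK\"ahler Rotation and Central Charges}
Let $X\rightarrow B$ be an elliptic K3 surface with a holomorphic symplectic form $\Omega$ and a Ricci-flat K\"ahler metric. Let $B_0\subseteq B$ parametrize the smooth fibres $L_u$. We orient $L_u$ as a complex curve, give it the trivial spin structure, and write $\langle\,,\rangle$ for the intersection pairing on $H_1(L_u)$. Along a path in $B_0$, relative classes are identified by parallel transport.

For $\vartheta\in S^1$, let $J_\vartheta$ be the complex structure in the twistor family whose K\"ahler form is $\omega_\vartheta=\mathrm{Re}(e^{-i\vartheta}\Omega)$. (This angle differs from the one in \cite{L1} by a constant.) Each $L_u$ is special Lagrangian for $J_\vartheta$, so its Maslov class vanishes. The central charge of $\beta\in H_2(X,L_u)$ is $Z_\beta(u)=\int_\beta\Omega$. The form $\mathrm{Im}(e^{-i\vartheta}\Omega)$ vanishes on $J_\vartheta$-complex lines. Hence a non-constant $J_\vartheta$-holomorphic curve of class $\beta$ has area $e^{-i\vartheta}Z_\beta(u)$, and can exist only if
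\begin{align}\label{phase}
\vartheta=\mathrm{Arg}\,Z_\beta(u).
\end{align}

\subsection{Open Gromov-Witten Invariants}
Fix a fibre $L$ and one of the forms $\omega_\vartheta$. In what follows, almost complex structures are smooth and tamed by this form. For a family $\J=\{J_q\}_{q\in P}$, let $\M_{k,\beta}(\J)$ be the space of pairs consisting of $q\in P$ and a stable $J_q$-holomorphic disc of class $\beta\in H_2(X,L)$ with $k$ boundary marked points. Its expected dimension is $\dim P-1+k$. We orient it by the spin structure \cite[Chapter 8]{FOOO}, putting the directions of $P$ first and the marked point last.

\begin{definition}\label{split}
The class $\beta$ splits as $\beta'+\beta''$ for $J$ if there are non-constant stable $J$-holomorphic discs of classes $\beta'$ and $\beta''$, each with one boundary marked point, whose marked points have the same image. We say that $\beta$ splits at $u$ if this happens for $L=L_u$ and some $J_\vartheta$.
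\end{definition}

In \cite{L1} the two discs are not required to meet, so the restrictions on splittings made there imply the ones we shall make.

We use Gromov compactness \cite{Fr} in two forms. First, $\M_{k,\beta}(\J)$ is compact if $P$ is compact and $\partial\beta\neq0$. Second, for fixed $\beta$ and $J$, the following holds for all $J'$ sufficiently $C^\infty$-close to $J$:
\begin{enumerate}
\item[(C)] If $\beta$ is represented by a stable disc for $J'$, then it is so represented for $J$. Every splitting of $\beta$ for $J'$ is also a splitting for $J$.
\end{enumerate}
Indeed, along any sequence $J_n\rightarrow J$ the discs in question have bounded area. A subsequence of them converges together with its marked points, and its classes are eventually constant.

Let $\partial\beta\neq0$. Call a family $\J$ over a compact interval \emph{$\beta$-admissible} if $\M_{0,\beta}(\J)$ is empty over the end points and $\beta$ splits for no member of $\J$. Then $\M_{0,\beta}(\J)$ is a compact oriented Kuranishi space of dimension zero without boundary, and it has a virtual count $n_\beta(\J)$. All we need about this number is its cobordism invariance and its normalization \cite{FO}\cite[Chapters 8 and 14]{FOOO3}:
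\begin{enumerate}
\item[(V1)] $n_\beta$ is constant along a smooth path of $\beta$-admissible families.
\item[(V2)] If $\M_{0,\beta}(\J)$ consists of smooth discs without automorphisms which are Fredholm regular in the family, then $n_\beta(\J)$ is their signed number.
\end{enumerate}

When $\beta$ does not split at $u$, the invariant $\OF(\beta;u)$ of \cite{L1} is the virtual count for the circle $\{J_\vartheta\}$. By (\ref{phase}), it equals $n_\beta(\{J_\vartheta\}_{\vartheta\in I})$ for any short interval $I$ around $\mathrm{Arg}\,Z_\beta(u)$. Nearby fibres are carried to $L_u$ by diffeomorphisms close to the identity, so by (C) and (V1) the invariant is constant near $u$. (If $Z_\beta(u)=0$, the moduli spaces near $u$ are empty and the invariant is zero.)

\subsection{Decomposition and Gluing of Discs}
Let $D$ be the closed unit disc, and let $v$ be a $J$-holomorphic disc or sphere. A point $z$ is an \emph{injective point} of $v$ if $dv(z)\neq0$ and $v^{-1}(v(z))=\{z\}$. Such points form an open set. We call $v$ \emph{somewhere injective} if this set is non-empty, and \emph{simple} if it is dense. A somewhere injective curve has no automorphisms. Every non-constant sphere covers a simple one \cite[Proposition 2.5.1]{MS}. For discs one has the following theorem of Lazzarini, which is also restated in \cite[Section 3.2]{BC} and \cite[Section 1.2]{W}.

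\begin{thm}\cite{La}\label{laz}
Let $v:(D,\partial D)\rightarrow(X,L)$ be a non-constant $J$-holomorphic disc. There is an embedded graph $G\subseteq D$, with $\partial D\subseteq G$ and $v(G)\subseteq L$, whose complement has finitely many components. On each component $U$ we have $v=v_U\circ\pi_U$, where $v_U$ is a simple disc with boundary on $L$ and $\pi_U$ is a proper holomorphic map of $U$ onto the open disc. Moreover,
\begin{align*}
[v]=\sum_U\deg(\pi_U)\,[v_U]\in H_2(X,L).
\end{align*}
\end{thm}

We call the $v_U$ the \emph{pieces} of $v$. By properness, $v$ maps the frontier of $U$ into $v_U(\partial D)$. The closures of the components cover the connected set $D$ and meet only along their frontiers. Therefore
\begin{align}\label{conn}
\bigcup_U v_U(\partial D)\mbox{ is connected and contains }v(\partial D).
\end{align}

The other result we quote is the unobstructed case of gluing at a boundary node. We state it in the dimension in which we use it.

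\begin{thm}\cite[Section 7.1 and Proposition 8.3.3]{FOOO}\label{glue}
Let $\Lambda$ be a closed oriented spin Lagrangian of Maslov class zero in a closed symplectic $8$-manifold with a tame almost complex structure. Let $w_1,w_2$ be regular, somewhere injective discs of classes $\beta_1\neq\beta_2$, each with one boundary marked point. Suppose that the evaluation maps of the surfaces $\M_{1,\beta_1}$ and $\M_{1,\beta_2}$ meet transversally in $\Lambda$ at $(w_1,w_2)$, with intersection sign $e$.

Then the nodal disc $w_1\cup w_2$ has a neighborhood in $\M_{0,\beta_1+\beta_2}$ which is a half-open interval ending at it. The other points of the interval are regular smooth discs. The boundary orientation of the end point is $\kappa e$, where $\kappa=\pm1$ depends only on orientation conventions.\footnote{See also \cite{FOOO2} and \cite[Section 4]{BC} for the analysis. The references work with auxiliary marked points, which one adds and then forgets. They take the almost complex structure to be compatible, but gluing and orientations use only that $\Lambda$ is totally real, and taming suffices for the energy bounds.}
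\end{thm}

\section{Holomorphic Discs in Two-Parameter Families}\label{families}

In this section $Q=[-\delta,\delta]\times[-\epsilon,\epsilon]$ is a rectangle, oriented by its coordinates $(t,\vartheta)$, and $\J$ is a family over $Q$. We write $\J_t$ for its restriction to $\{t\}\times[-\epsilon,\epsilon]$. The map
\begin{align*}
ev:\M_{1,\beta}(\J)\rightarrow Q\times L
\end{align*}
records the parameter and the image of the marked point.

\subsection{Transversality}
We can make a pair of simple curves regular as soon as their images differ. The first lemma is our way of checking this.

\begin{lem}\label{image}
Let $v$ be a simple $J$-holomorphic disc or sphere. Then almost every point of the domain is an injective point with image outside $L$. Consequently, for every $2$-form $\alpha$ on $X$, the integral $\int v^*\alpha$ depends only on $J$ and the image of $v$.
\end{lem}
\begin{proof}
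In the interior of the domain, the critical set and the fibres of $v$ are discrete \cite[Lemma 2.4.1]{MS}, hence countable. Near a non-critical point, $v^{-1}(L)$ lies in a smooth curve, because $L$ is totally real. So $v^{-1}(L)$ has measure zero.

It remains to consider pairs $z\neq z'$ of non-critical interior points with $v(z)=v(z')$. If such a pair were not isolated, two disjoint open sets would have the same image \cite[Lemma 2.4.3]{MS}, and $v$ would not be simple. So there are only countably many such pairs, which proves the first claim.

By the area formula, $\int v^*\alpha$ is now the integral of $\alpha$ over the image of $v$, taken with multiplicity one and with its tangent planes oriented by $J$.
\end{proof}

\begin{lem}\label{generic}
After an arbitrarily $C^\infty$-small perturbation, $\J$ has the following properties.
\begin{enumerate}
\item Every somewhere injective disc is regular in the family $\J$. If it lies over $t=\pm\delta$, it is also regular in the family $\J_{\pm\delta}$.
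\item No $J_q$ admits a simple disc and a simple sphere with different images.
\item The maps $ev$ on any two spaces $\M_{1,\beta_1}(\J)$ and $\M_{1,\beta_2}(\J)$ are transverse at every pair of simple discs with different images.
\end{enumerate}
\end{lem}
\begin{proof}
We perturb $\J$ in one of Floer's Banach spaces of smooth variations \cite{Fl}. Let $v_1,v_2$ be simple $J_q$-holomorphic curves with different images, numbered so that the image of $v_1$ is not contained in that of $v_2$. With $q$ fixed, the linearization of the two Cauchy-Riemann equations is
\begin{align*}
(\xi_1,\xi_2,Y)\longmapsto\Big(D_{v_j}\xi_j+\tfrac12\,Y(v_j)\circ dv_j\circ i\Big)_{j=1,2}.
\end{align*}
Here $\xi_j$ is a $W^{1,p}$ variation of $v_j$, $p>2$, and $Y$ is the variation of $J_q$. For two discs with $v_1(1)=v_2(1)$, we add the component $\xi_1(1)-\xi_2(1)\in T_{v_1(1)}L$. We claim that this operator is onto.

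Its image is closed, since the $D_{v_j}$ are Fredholm. Let $(\eta_1,\eta_2,\lambda)$ annihilate the image, where $\lambda$ pairs with the added component. Each $\eta_j$ solves $D_{v_j}^*\eta_j=0$ in the interior. The injective points of $v_1$ that are not mapped into the image of $v_2$ form a non-empty open set. Taking $Y$ supported near the image of such a point, as in \cite[Proposition 3.2.1]{MS}, shows that $\eta_1$ vanishes on this set. By unique continuation, $\eta_1=0$. The same argument now applies at any injective point of $v_2$ and gives $\eta_2=0$. Finally $\lambda=0$, because $\xi_1(1)$ is arbitrary. This proves the claim. The argument for $\eta_2$ also covers a single somewhere injective disc.

Thus the universal moduli spaces of discs, of disc-sphere pairs and of discs joined at a boundary point are Banach manifolds. Apply the Sard-Smale theorem to them, over each face of $Q$ and for each of the countably many classes. For a common regular value $\J$, properties 1 and 3 hold. The pairs in property 2, modulo reparametrization, form a manifold of dimension at most $2-1-2<0$, so there are none.
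\end{proof}

\subsection{Gluing in the Family}

\begin{lem}\label{famglue}
Theorem \ref{glue} holds for the spaces $\M_{k,\beta}(\J)$ over the interior of $Q$, with $Q\times L$ in place of $\Lambda$ and with regularity understood in the family.
\end{lem}
\begin{proof}
Embed $Q$ in a flat $2$-torus $T$. Since the space of tame structures is contractible, $\J$ extends over $T$. Give $T\times T$ the flat K\"ahler structure with complex coordinates $q+ip$, and set
\begin{align*}
\hat X=T\times T\times X,\qquad \Lambda=T\times\{0\}\times L,\qquad \hat J_{(q,p,x)}=i\oplus J_q .
\end{align*}
The product symplectic form tames $\hat J$, and $\Lambda$ is a Lagrangian torus of Maslov class zero. The projection to $T\times T$ is holomorphic and $\pi_2(T\times T,T\times\{0\})=0$, so every stable disc projects to a point. Hence the moduli spaces of $(\hat X,\Lambda)$ are those of the family.

The linearized operator in $\hat X$ is triangular. Its diagonal entries are the linearized operator in $X$ and the standard $\bar\partial$ on $(\mathbb{C}^2,\mathbb{R}^2)$. The latter is onto, and its kernel is the space $T_qQ$ of constants. So the two notions of regularity agree. For the product spin structure, the orientations agree up to a universal sign, which we absorb into $\kappa$. Now apply Theorem \ref{glue}.
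\end{proof}

\section{The Wall-Crossing Formula}\label{wall}

\begin{thm}\label{main}
Let $u_t$, $t\in[-1,1]$, be a smooth path in $B_0$, and let $\gamma=\gamma_1+\gamma_2$ be relative classes with $\partial\gamma,\partial\gamma_1,\partial\gamma_2\neq0$. Assume the following.
\begin{enumerate}
\item The path crosses the wall at $t=0$. That is, $Z_{\gamma_1}(u_0)$ and $Z_{\gamma_2}(u_0)$ are non-zero and have the same phase, and $\mathrm{Im}(\bar Z_{\gamma_1}Z_{\gamma_2})(u_t)$ has a sign $s=\pm1$ for small $t>0$ and the sign $-s$ for small $t<0$.
\item The class $\gamma$ does not split at $u_t$ for $t\neq0$. At $u_0$ it has no splitting other than $\gamma_1+\gamma_2$, and $\gamma_1,\gamma_2$ do not split.
\end{enumerate}
Then the four invariants below are integers, and
\begin{align}\label{formula}
\OF(\gamma;u_1)-\OF(\gamma;u_{-1})=\kappa s\,\langle\partial\gamma_1,\partial\gamma_2\rangle\,\OF(\gamma_1;u_0)\,\OF(\gamma_2;u_0).
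\end{align}
In particular, the coefficient is $|\langle\partial\gamma_1,\partial\gamma_2\rangle|$ when the path runs towards the side on which $\kappa\langle\partial\gamma_1,\partial\gamma_2\rangle\,\mathrm{Im}(\bar Z_{\gamma_1}Z_{\gamma_2})\geq0$.
\end{thm}

\begin{rmk}
The conditions that the boundaries are non-zero and that the $\gamma_i$ do not split are those under which the invariants are defined in \cite{L1}. Proposition 4.25 there extends the definition to classes whose splittings all have parallel boundaries. This adds no cases to \cite[Theorem 4.26]{L1}, where $\langle\partial\gamma_1,\partial\gamma_2\rangle\neq0$ and both $\gamma_i$ are represented by discs. Indeed, suppose that $\gamma_1$ splits as $\beta+\beta'$. One summand, say $\beta'$, has $\langle\partial\beta',\partial\gamma_2\rangle\neq0$, so its disc meets the disc of class $\gamma_2$ along the boundary. Then $\gamma$ splits as $\beta+(\beta'+\gamma_2)$, and uniqueness forces $\beta=\gamma_2$. So $\partial\beta$ and $\partial\beta'$ are not parallel.
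\end{rmk}

The proof of Theorem \ref{main} occupies the rest of this section.

\subsection{The Family near the Wall}
Rotate $\Omega$ so that the common phase at $u_0$ is $0$. We work with $L=L_{u_0}$ and the symplectic form $\omega_0$. Choose an isotopy $\phi_t$ of $X$ with $\phi_0=\mathrm{id}$ and $\phi_t(L)=L_{u_t}$, and let $\J^0$ be the family $\phi_t^*J_\vartheta$. Put $\theta_i(t)=\mathrm{Arg}\,Z_{\gamma_i}(u_t)$, with $\theta_i(0)=0$.

By (C), the structure $J_0$ has an open neighborhood $\mathcal{U}$ of tame structures for which $\gamma$ can split only as $\gamma_1+\gamma_2$, and $\gamma_1,\gamma_2$ do not split. Choose $\epsilon$, and then $\delta$, so small that $\J^0$ maps $Q$ into $\mathcal{U}$, that $|\theta_i|<\epsilon$ on $[-\delta,\delta]$, and that $\theta_2-\theta_1$ has the sign $\pm s$ at $t=\pm\delta$.

The graph $\ell_i\subseteq Q$ of $\theta_i$ runs from the left side of $Q$ to the right side, and the two graphs have intersection number
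\begin{align}\label{cross}
\ell_1\cdot\ell_2=s.
\end{align}
Let $E_i$ be the union of two closed intervals in the vertical sides of $Q$, centered at the end points of $\ell_i$. Take them so short that $E_1\cap E_2=\emptyset$.

By (\ref{phase}), and since the phase of $Z_\gamma$ lies between $\theta_1$ and $\theta_2$, the family $\J^0$ has the following properties.
\begin{enumerate}
\item[(a)] All its members lie in $\mathcal{U}$.
\item[(b)] Over $\partial Q$, stable discs of class $\gamma_i$ occur only over the interior of $E_i$.
\item[(c)] No stable disc of class $\gamma$ occurs over the horizontal sides.
\end{enumerate}
By (C) and the compactness of $Q$, these properties hold for all $\J$ in a path-connected neighborhood of $\J^0$. They imply that $\J_t$ is $\gamma_i$-admissible for every $t$. They also imply that $\J_{\pm\delta}$ is $\gamma$-admissible, since a splitting over $\partial Q$ would lie over $E_1\cap E_2$. As $\OF(\gamma;u_t)$ is locally constant for $t\neq0$, (V1) gives
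\begin{align}\label{counts}
n_\gamma(\J_{\pm\delta})=\OF(\gamma;u_{\pm1}),\qquad n_{\gamma_i}(\J_\delta)=\OF(\gamma_i;u_0).
\end{align}
From now on we fix a family $\J$ in this neighborhood that has the properties in Lemma \ref{generic}.

\subsection{Structure of the Moduli Spaces}
The form $\phi_\delta^*\Omega$ has the integrals $Z_{\gamma_1}(u_\delta)\neq Z_{\gamma_2}(u_\delta)$ on the two classes. So $\gamma_1\neq\gamma_2$, and by Lemma \ref{image},
\begin{align}\label{differ}
\mbox{simple $J_q$-holomorphic discs of classes $\gamma_1$ and $\gamma_2$ have different images.}
\end{align}

\begin{prop}\label{structure}
Every element of $\M_{0,\gamma_i}(\J)$ is a simple disc. Every element of $\M_{0,\gamma}(\J)$ is either a somewhere injective disc, or a pair of simple discs of classes $\gamma_1,\gamma_2$ joined at a boundary node.
\end{prop}
\begin{proof}
Let $w$ be a stable $J_q$-holomorphic disc of class $\beta\in\{\gamma_1,\gamma_2,\gamma\}$. Apply Theorem \ref{laz} to its non-constant disc components. List all the pieces as $v_1,\dots,v_k$, repeating $v_U$ exactly $\deg(\pi_U)$ times.

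We first exclude spheres. Since $\partial\beta\neq0$, some $v_j$ has non-zero boundary class. Choose a closed $1$-form on $L$ with non-zero integral over this boundary, and extend it to a $1$-form $a$ on $X$. Then $\int v_j^*da\neq0$, whereas $da$ integrates to zero over any sphere. By Lemma \ref{image}, no simple sphere has the same image as $v_j$. By Lemma \ref{generic}(2), there is no simple $J_q$-holomorphic sphere at all. Hence $w$ has no sphere components, and $\beta=\sum_j[v_j]$.

Next we bound $k$. By (\ref{conn}), the union of the curves $v_j(\partial D)$ is connected. We can therefore join $v_1,\dots,v_k$ at common boundary points along a tree, inserting a constant disc wherever several nodes coincide. The result is a stable disc of class $\beta$ with $k$ non-constant components. If $k\geq2$, cutting it at a node gives a splitting of $\beta$. By (a), it follows that $k=1$ when $\beta=\gamma_i$. When $\beta=\gamma$ and $k\geq2$, the two sides of the cut have classes $\gamma_1$ and $\gamma_2$. These do not split, so each side has only one non-constant component. Thus $k=2$, and the pieces have the distinct classes $\gamma_1,\gamma_2$.

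In every case no piece is repeated, so each $\pi_U$ is a biholomorphism. Also, $w$ has at most two non-constant components, so by stability it has no constant ones. An injective point of a piece gives an injective point of its component, provided that its image lies neither on $L$ nor on another piece of that component. By Lemma \ref{image}, a component with one piece is therefore simple. If a component has two pieces, then by (\ref{differ}) the image of one of them is not contained in the image of the other, so the component is somewhere injective.
\end{proof}

Lemma \ref{generic} now applies to all these discs. By (V2), the numbers in (\ref{counts}) are signed counts, and in particular integers. The space $\M_{0,\gamma_i}(\J)$ is a compact oriented $1$-manifold whose boundary lies over $E_i$. So the circle bundle
\begin{align*}
N_i=\M_{1,\gamma_i}(\J)
\end{align*}
is a compact oriented surface, with a map $ev:(N_i,\partial N_i)\rightarrow(Q\times L,E_i\times L)$.

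By Proposition \ref{structure}, the nodal elements of $\M_{0,\gamma}(\J)$ are exactly the pairs in $N_1\times N_2$ with the same image in $Q\times L$. These intersections lie over the interior of $Q$ by (b), and they are transverse by (\ref{differ}) and Lemma \ref{generic}(3). By Lemma \ref{famglue}, $\M_{0,\gamma}(\J)$ is a compact oriented $1$-manifold. Its boundary consists of $\M_{0,\gamma}(\J_\delta)$, of $-\M_{0,\gamma}(\J_{-\delta})$, and of the nodal discs. The signed number of boundary points is zero, so by (\ref{counts}),
\begin{align}\label{jump}
\OF(\gamma;u_1)-\OF(\gamma;u_{-1})=-\kappa\;N_1\cdot N_2 .
\end{align}

\subsection{The Intersection Number}
Since $E_1\times L$ and $E_2\times L$ are disjoint compact subsets of the boundary of $Q\times L$, the number $N_1\cdot N_2$ depends only on the classes
\begin{align*}
ev_*[N_i]\in H_2(Q\times L,E_i\times L).
\end{align*}
The rectangle is contractible and $E_i$ consists of two intervals. So the homology of $(Q,E_i)$ is a single copy of $\mathbb{Z}$ in degree one, generated by $\ell_i$. By the K\"unneth formula, $ev_*[N_i]=[\ell_i]\times c_i$ for some $c_i\in H_1(L)$.

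To find $c_i$, take the part of the boundary that lies over $t=\delta$. For $[\ell_i]\times c_i$ it is $c_i$. For $N_i$ it is the signed sum of the boundary curves of the discs in $\M_{0,\gamma_i}(\J_\delta)$. By (\ref{counts}), we get
\begin{align*}
c_i=\OF(\gamma_i;u_0)\,\partial\gamma_i .
\end{align*}
Together with (\ref{cross}), this gives
\begin{align*}
N_1\cdot N_2&=(\ell_1\times c_1)\cdot(\ell_2\times c_2)=-(\ell_1\cdot\ell_2)\,\langle c_1,c_2\rangle\\
&=-s\,\langle\partial\gamma_1,\partial\gamma_2\rangle\,\OF(\gamma_1;u_0)\,\OF(\gamma_2;u_0),
\end{align*}
where the minus sign comes from exchanging $c_1$ and $\ell_2$. Substituting into (\ref{jump}) yields (\ref{formula}), and Theorem \ref{main} is proved. \qed

\end{document}
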